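\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global attractors in stronger norms]{Global attractors in stronger norms by removing the nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35K61}
\keywords{Parabolic systems, nonlinear boundary conditions, global attractors, maximal regularity, gradient estimates.}

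\begin{abstract}
We give a short proof of a theorem of Meyries on the compact semiflow and the global attractor of quasilinear parabolic systems with nonlinear Robin boundary conditions. A pointwise change of the unknown maps the whole nonlinear phase space onto a linear one and produces homogeneous Neumann conditions. After that, unweighted maximal $L_p$-regularity and the classical Gagliardo-Nirenberg inequality suffice. The argument also weakens the a priori estimates required for the attractor.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the asymptotic behaviour of solutions $u(t,x)\in\R^N$ of
\begin{equation}\label{sys}
\begin{aligned}
u_t-\partial_i\big(\alpha_{ij}\,a(u)\partial_j u\big)&=f(u) &\qquad&\text{in }\Omega,\quad t>0,\\
\alpha_{ij}\,a(u)\nu_i\partial_j u&=g(u)&&\text{on }\Gamma,\quad t>0,\\
u|_{t=0}&=u_0&&\text{in }\Omega .
\end{aligned}
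\end{equation}
The domain $\Omega\subset\R^n$, $n\ge2$, is bounded, its boundary $\Gamma$ is smooth with outer unit normal $\nu$, and repeated indices $i,j$ are summed. The maps $a:\R^N\to\R^{N\times N}$ and $f,g:\R^N\to\R^N$ are smooth, and
\begin{equation}\label{ell}
\left.\begin{array}{c}
\text{the constant real matrix $(\alpha_{ij})$ is symmetric and positive definite,}\\
\text{all eigenvalues of $a(\zeta)$, $\zeta\in\R^N$, lie in $\C_+=\{\operatorname{Re}z>0\}$.}
\end{array}\right\}
\end{equation}
For $p>n+2$ the phase space that belongs to strong $L_p$-solutions is the nonlinear set
\[
\calM=\big\{u_0\in W_p^{2-2/p}(\Omega,\R^N)\;:\;\alpha_{ij}\,a(u_0)\nu_i\partial_ju_0=g(u_0)\text{ on }\Gamma\big\}.
\]
Convergence to an attractor in $\calM$ includes uniform convergence of the gradients.

Well-posedness of such systems, and criteria for global existence in terms of H\"older bounds, go back to Amann \cite{Ama89,Ama90}. For strongly elliptic systems with Dirichlet or Neumann conditions, Le replaced the H\"older bounds by smallness of mean oscillations; see \cite{Le} and its references. The local semiflow in $\calM$ was constructed by Latushkin, Pr\"uss and Schnaubelt \cite{LPS}. K\"ohne, Pr\"uss and Wilke \cite{KPW} obtained compactness from temporal weights when the boundary conditions are linear. Meyries \cite{Mey} extended their method to \eqref{sys}, and the following is his main theorem. The notions used in it are defined in Sections 3 and 4.

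\begin{thm}\label{main}
Assume \eqref{ell} and let $p>n+2$.
\begin{enumerate}
\item[(a)] The system \eqref{sys} generates a compact local semiflow in $\calM$. The maximal solution $u(\cdot,u_0)$, defined on $[0,t^+(u_0))$, lies in $W_p^1(0,\tau;L_p(\Omega))\cap L_p(0,\tau;W_p^2(\Omega))$ for every $\tau<t^+(u_0)$.
\item[(b)] If there are $\alpha,R>0$ with
\[
\limsup_{t\to t^+(u_0)}|u(t,u_0)|_{C^\alpha(\Ob)}\le R\qquad\text{for all }u_0\in\calM,
\]
then all solutions are global and the semiflow has a global attractor in $\calM$.
\item[(c)] If $a$ is constant, then \textup{(b)} holds with $C(\Ob)$ in place of $C^\alpha(\Ob)$.
\end{enumerate}
\end{thm}

Part (c) is stronger than in \cite{Mey}, where a bound in some $W_q^\sigma(\Omega)$, $\sigma>0$, is required in addition. In (b) any fixed modulus of continuity will do. One definition has to be corrected: compactness as worded in \cite{Mey} is false for some systems whose solutions blow up, and its hypothesis must be imposed on the closure of the set of initial values. Remark \ref{counter} gives the counterexample. The two wordings agree when all solutions are global.

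The proof in \cite{Mey} rests on weighted maximal regularity with inhomogeneous boundary data, on superposition operators in weighted anisotropic Slobodetskii spaces over $\Gamma$, and on an implicit function argument along $\calM$. It further uses a fractional Gagliardo-Nirenberg inequality and, for (c), an iteration in the integrability exponent. We need none of these, and no result of \cite{Mey} or \cite{LPS}. The only parabolic theorem we quote is unweighted maximal regularity for a linear autonomous system with homogeneous Neumann conditions.

Let us indicate the idea for the boundary condition $\partial_\nu u=h(u)$. If $d=0$ and $\partial_\nu d=1$ on $\Gamma$, then
\[
v=u-d(x)h(u)\qquad\text{satisfies}\qquad\partial_\nu v=0 .
\]
One can take $d$ uniformly small, and by splitting $h$ into compactly supported pieces one makes the substitution invertible for all values of $u$ at once. It replaces the diffusion matrix by a similar matrix, so the spectral condition in \eqref{ell} survives. Compactness and the gradient estimate then both follow by applying the linear estimate to a function multiplied by $t$.

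Several ingredients are known. Auxiliary functions of the form $u-d\,h$ occur in maximum principle proofs of gradient bounds for scalar equations, see e.g.\ \cite{MX}. We have not seen them used to conjugate the semiflow of a system globally. The contraction argument is that of Cl\'ement and Li \cite{CL}, cutting off in time is classical \cite{LSU}, and the absorption of the quadratic gradient term by interpolation is as in \cite{Mey}.

Section 2 collects the linear tools and introduces the new unknown. Section 3 proves part (a) of the theorem, and Section 4 proves (b) and (c).

\medskip
\textbf{Notation.} We suppress the target space $\R^N$. The norms of $L_q(\Omega)$ and $L_p((0,T)\times\Omega)$ are $|\cdot|_q$ and $\|\cdot\|_T$, and $|z|_{W_p^2}=\sum_{|\beta|\le2}|\partial^\beta z|_p$. Matrices and bilinear maps carry the operator norm. The constant $C$ may change from line to line.

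\section{Function spaces and a change of the unknown}

Put $A=(\alpha_{ij})$ and substitute $x=A^{1/2}y$. This preserves all function spaces up to equivalent norms, and the new normal is $A^{1/2}\nu/|A^{1/2}\nu|$. Keeping the old names for the variable and the domain, we may therefore assume that \eqref{sys} reads
\begin{equation}\label{U}
u_t-\dv\big(a(u)\nabla u\big)=f(u)\quad\text{in }\Omega,\qquad \partial_\nu u=\kappa(x)h(u)\quad\text{on }\Gamma,
\end{equation}
with $h=a^{-1}g$ and a smooth scalar function $\kappa$ on $\Gamma$. We work with the spaces
\begin{align*}
W&=W_p^{2-2/p}(\Omega),& \W(T)&=W_p^1(0,T;L_p(\Omega))\cap L_p(0,T;W_p^2(\Omega)),\\
X&=\{z\in W:\partial_\nu z=0\},& \E(T)&=\{w\in\W(T):w(t)\in X\text{ for all }t\}.
\end{align*}
Recall from \cite{Tri} that $\W(T)\hookrightarrow C([0,T];W)$, and that $W\hookrightarrow C^1(\Ob)$ is compact because $p>n+2$. In particular, $\calM$ and $X$ are closed in $W$. A \emph{solution} on $[0,T]$ is always understood to be an element of $\W(T)$. We equip $\E(T)$ with the norm
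\[
|w|_{\E(T)}=\|w_t\|_T+|w|_{L_p(0,T;W_p^2)}+\sup_{t\in[0,T]}|w(t)|_W .
\]
By the compact embedding, $|z|_{C^1}\le\eps|z|_W+C_\eps|z|_p$ for each $\eps>0$. Taking $z=w(t)-w(s)$ gives
\begin{equation}\label{mod}
|w(t)-w(s)|_{C^1}\le\omega(|t-s|)\,|w|_{\E(T)},\qquad \omega(\delta):=\inf_{\eps>0}\big(2\eps+C_\eps\delta^{1-1/p}\big).
\end{equation}
The function $\omega$ is nondecreasing, independent of $T$, and tends to $0$ as $\delta\to0$. We also need the Gagliardo-Nirenberg inequality \cite{Nir},
\begin{equation}\label{GN}
|\nabla z|_{2p}^2\le c_0\,|z|_\infty|z|_{W_p^2},\qquad z\in W_p^2(\Omega).
\end{equation}

Call $c\in C(\Ob,\R^{N\times N})$ \emph{admissible} if the eigenvalues of each $c(x)$ lie in $\C_+$. We quote the following special case of Theorem 2.1 of \cite{DHP}.
\begin{enumerate}
\item[(MR)] \emph{For admissible $c$ and $T>0$, the map $w\mapsto(w_t-c\Delta w,\,w(0))$ is an isomorphism from $\E(T)$ onto $L_p((0,T)\times\Omega)\times X$.}
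\end{enumerate}
The hypotheses of that theorem are normal ellipticity, which is admissibility, and the Lopatinskii-Shapiro condition. The latter holds because for $\operatorname{Re}\lambda\ge0$, $\xi\in\R^{n-1}$ and $(\lambda,\xi)\ne0$ the matrix $|\xi|^2+\lambda c(x)^{-1}$ has no eigenvalue in $(-\infty,0]$. It thus has a square root $S$ with spectrum in $\C_+$. The decaying solutions of $z''=S^2z$ on the half-line are $e^{-yS}z(0)$, and $z'(0)=-Sz(0)$ can be prescribed uniquely.

\begin{lem}\label{lin}
For each compact set $\calB\subset C(\Ob,\R^{N\times N})$ of admissible coefficients there is $K\ge1$ such that
\[
|w|_{\E(T)}\le K\big(\|w_t-c\Delta w\|_T+|w(0)|_W\big)\qquad\text{for all }c\in\calB,\ T\in(0,1],\ w\in\E(T).
\]
\end{lem}

\begin{proof}
For $T=1$ the isomorphism in (MR), and hence its inverse, depends continuously on $c$. For $T<1$, extend $w_t-c\Delta w$ by zero and solve on $[0,1]$ with initial value $w(0)$. By uniqueness the solution extends $w$.
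\end{proof}

We turn to the change of the unknown. Fix a scalar function $d\in C^\infty(\R^n)$ with $d=0$ and $\partial_\nu d=\kappa$ on $\Gamma$. By a partition of unity on $\R^N$, write $h=\sum_kh_k$ as a locally finite sum of smooth functions with compact support. Given $\eta\in(0,1/2]$, choose $\eps_k>0$ with $\sum_k\eps_k|h_k|_{C^2}\le\eta$ and set
\[
\Psi(x,\zeta)=\zeta-\sum_k\eps_k\sin\big(d(x)/\eps_k\big)\,h_k(\zeta).
\]
This map is smooth, and
\begin{equation}\label{small}
|\Psi-\zeta|\le\eta,\qquad|\Psi_\zeta-I|\le\eta,\qquad|\Psi_{\zeta\zeta}|\le\eta .
\end{equation}
Hence $\Psi(x,\cdot)$ is a bijection of $\R^N$ with $|\Psi_\zeta^{-1}|\le2$, and its inverse $\Phi(x,\cdot)$ is smooth in both variables. For a function $u$ we abbreviate $x\mapsto\Psi(x,u(x))$ by $\Psi(u)$, and likewise for other superposition operators.

\begin{lem}\label{flat}
The operators $\Psi$ and $\Phi$ are Lipschitz on bounded subsets of $C(\Ob)$ and of $W$, they map $\W(T)$ into itself, and $\Psi(\calM)=X$. A function $u$ solves \eqref{U} if and only if $v=\Psi(u)$ solves
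\begin{equation}\label{V}
v_t-b(x,v)\Delta v=F(x,v,\nabla v)\quad\text{in }\Omega,\qquad\partial_\nu v=0\quad\text{on }\Gamma .
\end{equation}
Here $b$ and $F$ are smooth, the eigenvalues of $b$ lie in $\C_+$, and for $|v|\le R$ we have
\begin{equation}\label{growth}
|F(x,v,\xi)|\le C_{R,\eta}(1+|\xi|^2).
\end{equation}
If $a$ is constant, then for $|v|\le R$ we even have
\begin{equation}\label{semi}
|b(x,v)-a|\le4|a|\eta,\qquad|F(x,v,\xi)|\le13|a|\eta\,|\xi|^2+C_{R,\eta}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{(I)} Every smooth superposition operator is Lipschitz on bounded subsets of $C(\Ob)$ and of $C^1(\Ob)$. The assertion on $W$ therefore follows from $W\hookrightarrow C^1(\Ob)$, the formula
\begin{equation}\label{chain}
\partial_i\Psi(u)=\Psi_{x_i}(u)+\Psi_\zeta(u)\partial_iu,
\end{equation}
and the elementary inequality $|yz|_{W_p^{1-2/p}}\le C|y|_{C^1}|z|_{W_p^{1-2/p}}$. The chain rule shows that $\W(T)$ is preserved, since its elements are bounded together with their gradients. The same applies to $\Phi$. On $\Gamma$ we have $\Psi_\zeta=I$ and $\nu_i\Psi_{x_i}=-\kappa h$, so that \eqref{chain} yields
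\[
\partial_\nu\Psi(u)=\partial_\nu u-\kappa h(u).
\]
Thus $\Psi(\calM)=X$.

\textbf{(II)} For $v=\Psi(u)$ we have $v_t=\Psi_\zeta u_t$ and
\[
\Delta v=\Psi_\zeta\Delta u+\Psi_{\zeta\zeta}[\partial_iu,\partial_iu]+2\Psi_{x_i\zeta}\partial_iu+\Delta_x\Psi .
\]
Accordingly, given $(x,v,\xi)$, put $u=\Phi(x,v)$, evaluate the derivatives of $\Psi$ at $(x,u)$, and define
\begin{gather*}
b=\Psi_\zeta\,a(u)\,\Psi_\zeta^{-1},\qquad q_i=\Psi_\zeta^{-1}(\xi_i-\Psi_{x_i}),\\
F=\Psi_\zeta\big(f(u)+(a'(u)q_i)q_i\big)-b\big(\Psi_{\zeta\zeta}[q_i,q_i]+2\Psi_{x_i\zeta}q_i+\Delta_x\Psi\big).
\end{gather*}
For $\xi=\nabla v$ we have $q_i=\partial_iu$ by \eqref{chain}, and so
\[
v_t-b\Delta v-F=\Psi_\zeta\big(u_t-\dv(a(u)\nabla u)-f(u)\big).
\]
This proves the equivalence of \eqref{U} and \eqref{V}. The matrix $b$ is similar to $a(u)$, and $F$ is a polynomial of degree at most two in $\xi$, which gives \eqref{growth}.

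Let $a$ be constant. Then $b-a=\big((\Psi_\zeta-I)a-a(\Psi_\zeta-I)\big)\Psi_\zeta^{-1}$, so \eqref{small} gives the first bound in \eqref{semi} and $|b|\le3|a|$. The quadratic part of $F$ is $-b\,\Psi_{\zeta\zeta}[\Psi_\zeta^{-1}\xi_i,\Psi_\zeta^{-1}\xi_i]$, of norm at most $12|a|\eta|\xi|^2$. Young's inequality takes care of the affine part.
\end{proof}

\section{The local solution semiflow}

We say that \eqref{sys} generates a \emph{compact local semiflow} in $\calM$ if the following holds.
\begin{enumerate}
\item[(S1)] Each $u_0\in\calM$ is the initial value of a unique maximal solution $u(\cdot,u_0)\in C([0,t^+(u_0));\calM)$, which lies in $\W(\tau)$ for all $\tau<t^+(u_0)$.
\item[(S2)] For $\tau>0$ the set $\{u_0\in\calM:t^+(u_0)>\tau\}$ is open in $\calM$, and $u(\tau,\cdot)$ is continuous on it.
\item[(S3)] If $M\subset\calM$ is bounded and $t^+>\tau>0$ on the closure of $M$ in $C(\Ob)$, then $u(\tau,M)$ is relatively compact in $\calM$.
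\end{enumerate}
We will see that the closure in (S3) is contained in $\calM$. In this section we take $\eta=1/2$ and write $b(v)$ and $F(v)$ for the superposition operators in \eqref{V}. Existence, uniqueness, continuity and compactness all come from one estimate for differences.

\begin{lem}\label{local}
For each $r>0$ there are $T_r\in(0,1]$, $\rho\ge r$ and $C>0$ with the following properties for $T\le T_r$. If $v_0\in X$ and $|v_0|_W\le r$, then \eqref{V} has a solution with $v(0)=v_0$ and $|v|_{\E(T)}\le\rho$. For any such solution $v$, and any solution $\wt v$ with $|\wt v|_{\E(T)}\le\rho$, the difference $w=v-\wt v$ satisfies
\begin{equation}\label{diff}
|w|_{\E(T)}\le C|w(0)|_W,\qquad|tw|_{\E(T)}\le C\|w\|_T .
\end{equation}
\end{lem}

\begin{proof}
\textbf{(I)} The closure in $C(\Ob)$ of the ball $\{|z|_W\le r\}$ is compact. Let $K$ be the constant of Lemma \ref{lin} for its image under $b$, and put $\rho=K(r+1)$. We write the equation as $Lv=G(v)$, where
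\[
L=\partial_t-b(v_0)\Delta,\qquad G(v)=\big(b(v)-b(v_0)\big)\Delta v+F(v).
\]
Let $v,\wt v\in\E(T)$ have norm at most $\rho$, let $v(0)=v_0$ and $w=v-\wt v$. By \eqref{mod} we have $|b(v)-b(v_0)|\le C\omega(T)$, where the constants now depend only on $r$. The identity
\[
G(v)-G(\wt v)=\big(b(v)-b(v_0)\big)\Delta w+\big(b(v)-b(\wt v)\big)\Delta\wt v+F(v)-F(\wt v)
\]
thus gives the pointwise bound
\[
|G(v)-G(\wt v)|\le C\omega(T)|\Delta w|+C(1+|\Delta\wt v|)\,|w(t)|_{C^1}.
\]
Let $\chi(t)=1$ or $\chi(t)=t$. We multiply by $\chi$, take the $L_p$-norm, and apply \eqref{mod} to $\chi w$. This yields
\[
\|\chi(G(v)-G(\wt v))\|_T\le C\omega(T)|\chi w|_{\E(T)}+C|\chi(0)w(0)|_W .
\]
Also $\|G(v)\|_T\le C(\omega(T)+T^{1/p})$. So there is $T_r\in(0,1]$ such that, for $T\le T_r$,
\begin{equation}\label{G}
\|G(v)\|_T\le1,\qquad\|\chi(G(v)-G(\wt v))\|_T\le\frac1{2K}|\chi w|_{\E(T)}+C|\chi(0)w(0)|_W .
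\end{equation}

\textbf{(II)} The closed set $\{v\in\E(T):v(0)=v_0,\ |v|_{\E(T)}\le\rho\}$ is nonempty, since it contains the solution of $Lv=0$, $v(0)=v_0$. Map $v$ to the solution $\hat v$ of $L\hat v=G(v)$, $\hat v(0)=v_0$. By Lemma \ref{lin} and \eqref{G} with $\chi=1$, this is a strict contraction of the set into itself. Its fixed point solves \eqref{V}.

If $v$ and $\wt v$ are solutions, then $L(\chi w)=\chi'w+\chi(G(v)-G(\wt v))$. Lemma \ref{lin} and \eqref{G} give
\[
|\chi w|_{\E(T)}\le2K\|\chi'w\|_T+C|\chi(0)w(0)|_W ,
\]
and the two choices of $\chi$ are the two estimates in \eqref{diff}.
\end{proof}

The next result contains Theorem \ref{main}(a).

\begin{prop}\label{flow}
The properties \textup{(S1)}, \textup{(S2)} and \textup{(S3)} hold, and the semiflow is jointly continuous in $(t,u_0)$. If $t^+(u_0)<\infty$, then $|u(t,u_0)|_W\to\infty$ as $t\to t^+(u_0)$.
\end{prop}

\begin{proof}
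By Lemma \ref{flat} it suffices to prove the corresponding assertions for \eqref{V} in $X$.

\textbf{(I)} Given two solutions on $[0,\tau]$ with the same initial value, take $r$ larger than both norms in $\E(\tau)$. The first estimate in \eqref{diff}, applied on consecutive intervals of length at most $T_r$, shows that they coincide. Gluing local solutions now gives the maximal solution. If $t^+<\infty$ and $|v(t)|_W\le r$ for some $t>t^+-T_r$, then Lemma \ref{local} continues $v$ beyond $t^+$, which is impossible. This proves (S1) and the last assertion.

\textbf{(II)} Let $v_{0,k}\to v_0$ in $X$, denote the solutions by $v_k$ and $v$, and let $\tau<t^+(v_0)$. Take $r>\sup_{[0,\tau]}|v(t)|_W$ and divide $[0,\tau]$ into finitely many intervals of length at most $T_r$. We apply Lemma \ref{local} on each of them in turn. It follows that $t^+(v_{0,k})>\tau$ for large $k$, and that $v_k\to v$ in $C([0,\tau];W)$. This gives (S2) and joint continuity.

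\textbf{(III)} Now assume only that $v_{0,k}\in X$, $|v_{0,k}|_W\le r$, and $v_{0,k}\to v_0$ in $C(\Ob)$. By reflexivity, $v_0\in X$ and $|v_0|_W\le r$. Let $0<\tau<t^+(v_0)$ and $T=\min\{T_r,\tau/2\}$. The solutions $v_k$ and $v$ have norm at most $\rho$ in $\E(T)$. By \eqref{mod} and the Arzel\`a-Ascoli theorem, every subsequence of $(v_k)$ has a further subsequence that converges in $C([0,T];C^1(\Ob))$ and weakly in $\W(T)$. Its limit solves \eqref{V} with initial value $v_0$, and so equals $v$. Hence $\|v_k-v\|_T\to0$, and the second estimate in \eqref{diff} gives $v_k(T)\to v(T)$ in $W$. Step (II), started at time $T$, shows that $v_k(\tau)\to v(\tau)$ in $W$. Since every sequence in a bounded set $M\subset X$ has a subsequence converging in $C(\Ob)$, we obtain (S3).
\end{proof}

\begin{rem}\label{counter}
In \cite[Section 3]{Mey} the condition $t^+>\tau$ in (S3) is imposed on $M$ only. In that form the assertion is false. For $u_t-\Delta u=u^2$, $\partial_\nu u=0$, let $M$ consist of the constants $m\in(0,1)$. Then $t^+(m)=1/m>1$, but $u(1,m)=m/(1-m)$ is unbounded. The covering argument in \cite[Lemma 3.4]{Mey} needs $t^+>\tau$ on the closure of $M$ in a weaker Slobodetskii norm, and that is the closure used in (S3).

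The hypothesis of (S3) is satisfied if all solutions are global, and also if $\tau$ is small in terms of $M$. It is further satisfied if the orbits starting in $M$ exist and are uniformly bounded in $W$ on $[0,\tau]$. Indeed, by Step (III) a solution starting in the closure then obeys the same bound, so it cannot blow up by time $\tau$.
\end{rem}

\section{Attractors in stronger norms}

A \emph{global attractor} is a nonempty compact invariant set $\mathcal A\subset\calM$ such that $\sup_{u_0\in M}\operatorname{dist}_W(u(t,u_0),\mathcal A)\to0$ as $t\to\infty$ for each bounded $M\subset\calM$. Its existence rests on the following gradient estimate.

\begin{lem}\label{grad}
Let $\calK\subset C(\Ob)$ be compact, or merely bounded if $a$ is constant. Then there are $\tau\in(0,1]$ and constants $C_T$, $T\in(0,\tau]$, such that every solution $u$ of \eqref{U} on $[0,T]$ with values in $\calK$ satisfies $|u(T)|_W\le C_T$.
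\end{lem}

\begin{proof}
Let $R$ bound $\calK$ in $C(\Ob)$, so that $|z|_\infty\le R+1$ on $\Psi(\calK)$ for every $\eta$. The constants $C$ below do not depend on $u$ or on $T\le1$.

\textbf{(I)} We choose $\eta$ and a compact set $\calB$ of admissible coefficients. With $K$ from Lemma \ref{lin} and $\delta=1/(4K)$, we claim that
\begin{equation}\label{F}
|F(z)|_p\le\delta|z|_{W_p^2}+C\qquad\text{for all }z\in\Psi(\calK)\cap W_p^2(\Omega).
\end{equation}
If $a$ is constant, take $\calB=\{a\}$. Then $\delta$ does not depend on $\eta$. By \eqref{semi} and \eqref{GN} we can fix $\eta$ so small that \eqref{F} holds and $|b(z)-a|_\infty\le\delta$ on $\Psi(\calK)$.

Otherwise take $\eta=1/2$ and $\calB=b(\Psi(\calK))$. Given $\eps>0$, cover the compact set $\Psi(\calK)$ by finitely many balls in $C(\Ob)$ with radius $\eps$ and smooth centres. If $z$ lies in the ball with centre $\phi$, then \eqref{GN} applied to $z-\phi$ gives
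\[
|\nabla z|_{2p}^2\le2c_0\eps|z-\phi|_{W_p^2}+2|\nabla\phi|_{2p}^2\le2c_0\eps|z|_{W_p^2}+C_\eps .
\]
For small $\eps$, this and \eqref{growth} yield \eqref{F}.

\textbf{(II)} Let $v=\Psi(u)$. Put $c=a$ if $a$ is constant and $c=b(v(0))$ otherwise, so that $c\in\calB$. Let $s\in(0,T]$ be maximal such that $|b(v(t))-c|_\infty\le\delta$ for all $t\in[0,s]$. The function $w=tv$ vanishes at $t=0$ and satisfies
\[
w_t-c\Delta w=v+(b(v)-c)\Delta w+tF(v).
\]
Lemma \ref{lin} and \eqref{F} give $|w|_{\E(s)}\le K(C+2\delta|w|_{\E(s)})$. Since $2K\delta=1/2$, we obtain
\begin{equation}\label{tv}
|tv|_{\E(s)}\le C .
\end{equation}
If $s=T$, then $|v(T)|_W\le C/T$, and Lemma \ref{flat} gives the desired bound for $u(T)=\Phi(v(T))$. For constant $a$ we have $s=T$ by Step (I), so this case is settled with $\tau=1$.

\textbf{(III)} In the remaining case we show that $s=T$ whenever $T$ is below a threshold depending only on $\calK$. By \eqref{GN} we have $|\nabla v(t)|_{2p}\le Ct^{-1/2}|w(t)|_{W_p^2}^{1/2}$. H\"older's inequality with exponents $2p$ and $2p/(2p-1)<2$, together with \eqref{tv}, gives
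\[
\int_0^s|\nabla v(t)|_{2p}\D t\le Cs^{\gamma},\qquad\gamma=\frac12-\frac1{2p}>0 .
\]
Consider on $C(\Ob)$ the norm
\[
|y|_*=\sup\Big\{\int_\Omega y\cdot\varphi\D x\;:\;\varphi\in C_c^\infty(\Omega),\ |\varphi|_{C^1}\le1\Big\}.
\]
We test the original equation \eqref{U}, which has divergence form, with such $\varphi$. Since $|u|\le R$ and $|\nabla u|\le C(1+|\nabla v|)$, we get
\[
|u(s)-u(0)|_*\le C\int_0^s\big(1+|\nabla u(t)|_1\big)\D t\le Cs^\gamma .
\]
The norm $|\cdot|_*$ is weaker than $|\cdot|_\infty$, so both induce the same topology on the compact set $\calK$. Therefore $y\mapsto b(\Psi(y))$ is uniformly continuous from $(\calK,|\cdot|_*)$ to $C(\Ob,\R^{N\times N})$. Hence there is $\tau\in(0,1]$, independent of $u$, such that $s\le\tau$ implies $|b(v(s))-c|_\infty<\delta$. For $T\le\tau$, the continuity of $v$ and the maximality of $s$ now force $s=T$.
\end{proof}

\begin{rem}
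In \cite[Lemma 4.1]{Mey} a uniform maximal regularity constant for the time-dependent coefficient $a(u)$ is inferred from a compactness argument. Such an argument needs a modulus of continuity of $u$ in time, which is not among the hypotheses. Step (III) derives the necessary control in time from the equation.
\end{rem}

\begin{prop}\label{attr}
Let $\calK$ be as in Lemma \ref{grad}. Suppose that for each $u_0\in\calM$ there is $t_1<t^+(u_0)$ with $u(t,u_0)\in\calK$ for all $t\in[t_1,t^+(u_0))$. Then all solutions are global, and there is a global attractor in $\calM$.
\end{prop}

\begin{proof}
Choose $T\in(0,\tau]$ with $t_1+T<t^+(u_0)$. Lemma \ref{grad}, applied on the intervals $[t-T,t]$, bounds $|u(t,u_0)|_W$ on $[t_1+T,t^+(u_0))$. Hence $t^+(u_0)=\infty$ by Proposition \ref{flow}. We may now take $T=\tau$ and find $|u(t,u_0)|_W\le C_\tau$ for $t\ge t_1+\tau$, with $C_\tau$ independent of $u_0$.

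We conclude with a classical theorem that originates with Billotti and LaSalle; see \cite[Theorem 3.4.8]{Hale} or \cite[Corollary 1.1.6]{CD}. It states that a jointly continuous global semiflow on a complete metric space has a global attractor if its time-$t$ maps, $t>0$, send bounded sets to relatively compact sets, and if one bounded set eventually contains each orbit. The last condition has just been shown, and Proposition \ref{flow} provides the others.
\end{proof}

To obtain Theorem \ref{main}(b), let $\calK$ be the closure in $C(\Ob)$ of the ball of radius $R+1$ in $C^\alpha(\Ob)$, which is compact by the Arzel\`a-Ascoli theorem. For (c), let $\calK$ be the ball of radius $R+1$ in $C(\Ob)$. This completes the proof of Theorem \ref{main}.

\end{document}
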